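# The Kato square root problem on submanifolds: a short proof by nested projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Morris's solution of the Kato square root problem on complete submanifolds of Euclidean space with bounded second fundamental form. The Euclidean theorem is not assumed. The key observation is that solutions of an elliptic equation on a cube restrict to solutions on its subcubes, so the orthogonal projections onto them are nested. Pythagoras' theorem and Doob's inequality then replace the local $T(b)$ argument.

## 1. Introduction

### The theorem

Let $M$ be a complete $d$-dimensional Riemannian manifold, isometrically embedded in $\mathbb R^n$. Assume that its second fundamental form satisfies $|\mathrm{II}(v,w)|\le\Lambda|v||w|$, where $\Lambda\ge1$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product over $M$, and put
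$$V=W^{1,2}(M),\qquad Su=(u,\operatorname{grad}u),\qquad \|u\|_V=\|Su\|.$$

Let $a\in L^\infty(M)$, and let $A$ be a bounded measurable field of endomorphisms of the complexified bundle $\mathbb C\oplus TM$. Set $J(u,v)=\langle ASu,Sv\rangle$. Assume that for some $\kappa>0$,
$$\operatorname{Re}\langle af,f\rangle\ge\kappa\|f\|^2\quad(f\in L^2(M)),\qquad \operatorname{Re}J(u,u)\ge\kappa\|u\|_V^2\quad(u\in V).\tag{1.1}$$
The first condition says that $\operatorname{Re}a\ge\kappa$ almost everywhere. No pointwise accretivity of $A$ is assumed. Consider the operator
$$Lu=aS^*ASu=a\{-\operatorname{div}(A_{11}\operatorname{grad}u+A_{10}u)+A_{01}\operatorname{grad}u+A_{00}u\},$$
with domain $\{u\in V: ASu\in\operatorname{dom}S^*\}$.

**Theorem 1** (Morris [14, Theorem 1.1]). *We have $\operatorname{dom}\sqrt L=W^{1,2}(M)$, and*
$$C^{-1}\|u\|_V\le\|\sqrt L\,u\|\le C\|u\|_V\qquad(u\in V).$$
*The constant $C$ depends only on $d,\Lambda,\kappa,\|a\|_\infty$ and $\|A\|_\infty$.*

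The constants implicit in $\lesssim$ below depend only on these quantities.

### Previous proofs

Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [2] solved the problem on $\mathbb R^d$. Axelsson, Keith and McIntosh [4] recast the proof in terms of first-order systems. Morris [14] deduced Theorem 1 from a quadratic estimate for such systems on manifolds.

Bandara and McIntosh [5] replaced the embedding by bounded Ricci curvature and positive injectivity radius. Auscher, Morris and Rosén [3] removed the upper Ricci bound and allowed weights, by localising to a Euclidean quadratic estimate. The most streamlined treatments I know of the Euclidean argument are the second-order proofs in [10] and, on open sets, in [6].

All these proofs, like the recent extension [12], rest on the same scheme:

1. Prove off-diagonal estimates for resolvents.
2. Approximate a square function by its principal part, reducing to a Carleson measure estimate.
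3. Construct $T(b)$ test functions.
4. Split the values of the principal part into narrow cones.
5. Run a stopping-time argument and iterate it.

### What is new

The contribution is the proof, which replaces this scheme by three short steps.

- Lemma 2 gives a square-summable decomposition adapted to any nondegenerate family of subspaces that is stable under restriction to subcubes.
- Applied to local solutions of $Lv=0$, it shows that Sobolev functions are approximated by solutions at all scales, with square-summable errors (Proposition 4).
- One Caccioppoli inequality turns this into the main square function estimate (Proposition 5).

A second application of Lemma 2 handles the factor $a$.

We use no off-diagonal estimates, principal part, cones, stopping times or bounded $H^\infty$ calculus. All that remains of Carleson's embedding is the telescoping sum (2.4). On the geometric side, we need no Christ cubes, volume comparison, Buser inequality, injectivity radius estimate or Bochner formula. Morris's first-order estimate [14, Theorem 2.4] is neither used nor reproved.

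Beyond basic Hilbert and Sobolev space theory, the tools are the Lax–Milgram and Hopf–Rinow theorems, Poincaré's inequality on a cube, Doob's $L^2$ maximal inequality, and the standard formula (6.1) for the square root.

### Sources of the ideas

For one-dimensional spaces spanned by an accretive function, Lemma 2 gives the adapted martingale of Coifman, Jones and Semmes [8]. The matrices $G_Q$ in its proof are modelled on the subadditive quantities of quantitative homogenisation. The duality step in Proposition 4 follows the proof of the multiscale Poincaré inequality. For both, see Armstrong, Kuusi and Mourrat [1].

Proposition 4 is an analogue of Dorronsoro's theorem on affine approximation [9]. Hyde [13] studies a version with harmonic functions on metric measure spaces. Correcting affine functions by means of the equation is also central to [2]. Graph charts, the one-third shift of dyadic grids, and the final duality argument, which goes back to Lions [7] and Kato, are classical.

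## 2. Nested projections

Let $Q_0\subset\mathbb R^d$ be an open cube of side $r$. Its open dyadic subcubes of side $\ell_k=2^{-k}r$ form *generation* $k\ge0$. We write $(f)_Q$, $\|f\|_Q$ and $\langle f,g\rangle_Q$ for the mean, the $L^2$ norm and the inner product on $Q$ with respect to Lebesgue measure. In this section the subscript $Q_0$ is omitted.

Let $E_kf=(f)_Q$ on each cube $Q$ of generation $k$. Doob's inequality states that $\|\sup_k|E_kf|\,\|\le2\|f\|$.

**Lemma 2.** *Suppose that each dyadic cube $Q\subset Q_0$ carries a closed subspace $\mathcal H(Q)\subset L^2(Q;\mathbb C^N)$, and that for some $K$:*

*(i) if $F\in\mathcal H(Q)$ and $Q'\subset Q$ is dyadic, then $F|_{Q'}\in\mathcal H(Q')$;*

*(ii) for each $Q$ and each unit vector $\xi\in\mathbb C^N$, some $F\in\mathcal H(Q)$ has $|\xi^*(F)_Q|\ge1$ and $(|F|^2)_Q\le K$.*

*Then every $f\in L^2(Q_0;\mathbb C^N)$ is a weakly convergent sum $f=\sum_{j\ge0}\Delta_j$ with*
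$$\sum_{j\ge0}\|\Delta_j\|^2\le18NK^2\|f\|^2,\tag{2.1}$$
*whose partial sums $F_k=\Delta_0+\dots+\Delta_k$ satisfy*
$$F_k|_Q\in\mathcal H(Q)\quad\text{and}\quad(F_k)_Q=(f)_Q\qquad\text{for all $Q$ of generation $k$.}\tag{2.2}$$

*Proof.* Let $P_Q$ be the orthogonal projection onto $\mathcal H(Q)$, and let $P_k$ act as $P_Q$ on each cube $Q$ of generation $k$. By (i), the ranges of the orthogonal projections $P_k$ increase with $k$.

Regard vectors $\xi\in\mathbb C^N$ as constant functions, and define a matrix $G_Q$ by $G_Q\xi=(P_Q\xi)_Q$. Then $\xi^*G_Q\xi=(|P_Q\xi|^2)_Q$. For $\xi$ and $F$ as in (ii),
$$|Q|\le|\langle F,\xi\rangle_Q|=|\langle F,P_Q\xi\rangle_Q|\le(K|Q|)^{1/2}\|P_Q\xi\|_Q.$$
Hence $G_Q$ is Hermitian and $K^{-1}\le G_Q\le1$. Let $G_k=G_Q$ on each $Q$ of generation $k$, and define
$$\xi_k=G_k^{-1}E_kf,\qquad F_k=P_k\xi_k.$$
Then (2.2) holds, $|\xi_k|\le K|E_kf|$, and $\|F_k\|\le K\|f\|$. Since $E_jF_k=E_jf$ for $k\ge j$, and dyadic step functions are dense, $F_k\to f$ weakly. It remains to prove (2.1) for $\Delta_0=F_0$ and $\Delta_{k+1}=F_{k+1}-F_k$.

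If $\xi$ is constant on each cube of generation $k$, Pythagoras' theorem gives
$$\|P_{k+1}\xi-P_k\xi\|^2=\|P_{k+1}\xi\|^2-\|P_k\xi\|^2=\int\xi^*(E_kG_{k+1}-G_k)\xi.\tag{2.3}$$
Thus $E_kG_{k+1}-G_k$ is positive semidefinite, and so is bounded by its trace. Let $\delta_k$ be the value of (2.3) at $\xi=\xi_k$. Put $\tau_k=\operatorname{tr}G_k\in[0,N]$ and $m_k=\max_{j\le k}|E_jf|^2$. The function $m_k$ is constant on cubes of generation $k$ and increases with $k$, so
$$\delta_k\le K^2\int m_k(\tau_{k+1}-\tau_k)\le K^2\int(m_{k+1}\tau_{k+1}-m_k\tau_k).\tag{2.4}$$
This telescopes, and Doob's inequality gives $\sum_k\delta_k\le4NK^2\|f\|^2$.

Finally, $E_kF_{k+1}=E_kF_k$ implies
$$\langle F_{k+1},P_{k+1}\xi_k\rangle=\langle F_{k+1},\xi_k\rangle=\langle F_k,\xi_k\rangle=\|F_k\|^2.$$
Together with (2.3), this gives
$$\|F_{k+1}-P_{k+1}\xi_k\|^2=\|F_{k+1}\|^2-\|F_k\|^2+\delta_k.$$
Since $\|P_{k+1}\xi_k-F_k\|^2=\delta_k$, we obtain
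$$\|F_{k+1}-F_k\|^2\le2\big(\|F_{k+1}\|^2-\|F_k\|^2\big)+4\delta_k.$$
Summing over $k$ proves (2.1). ∎

By (2.2), $E_{j-1}\Delta_j=0$ for $j\ge1$. So if $Q$ has generation less than $j$ and $W\in H^1(Q;\mathbb C^N)$, Poincaré's inequality gives
$$|\langle\Delta_j,W\rangle_Q|=|\langle\Delta_j,W-E_{j-1}W\rangle_Q|\lesssim\ell_j\|\Delta_j\|_Q\|\nabla W\|_Q.\tag{2.5}$$

## 3. Charts

This is the only section that uses the embedding. We write $\frac34Q$ for the cube concentric with $Q$ whose side is $\frac34$ that of $Q$.

**Lemma 3.** *Let $0<r\le1/(8\Lambda\sqrt d)$. There are countably many diffeomorphisms $\Phi_i$, from open cubes $Q^i\subset\mathbb R^d$ of side $r$ onto open sets $U_i\subset M$, such that:*

*(a) $|v|\le|d\Phi_i(v)|\le2|v|$ for all tangent vectors $v$;*

*(b) each point of $M$ lies in at most $C(d)$ of the sets $U_i$;*

*(c) for each $k\ge0$, the sets $\Phi_i(\frac34Q)$, over all $i$ and all $Q\subset Q^i$ of generation $k$, cover $M$.*

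*Proof.* Let $\rho$ be the geodesic distance, let $B(p,s)$ denote geodesic balls, and put $r_0=1/(4\Lambda)$. For $p\in M$, let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto $T_pM\cong\mathbb R^d$, and set $\psi_p(x)=\Pi(x-p)$.

A parallel unit field $Y$ along a unit-speed geodesic $\gamma$ has Euclidean derivative $\mathrm{II}(\gamma',Y)$, of length at most $\Lambda$. So for $x\in B(p,r_0)$, each unit vector $v\in T_xM$ is within $\frac14$ of a unit vector of $T_pM$. Therefore $|\Pi v|\ge\frac34$.

Join $x,y\in B(p,r_0)$ by a minimising geodesic, of length $s<2r_0$ and unit initial velocity $v$. Taylor's formula gives $|y-x-sv|\le\Lambda s^2/2\le s/4$. Hence
$$\tfrac12\rho(x,y)\le|\psi_p(x)-\psi_p(y)|\le\rho(x,y)\qquad(x,y\in B(p,r_0)).\tag{3.1}$$
Thus $\psi_p$ maps $B(p,r_0)$ diffeomorphically onto an open set containing $0$. By (3.1) and completeness, the part of this set in the ball $\{|z|<r_0/2\}$ is relatively closed. So the set contains that ball, and hence $(-r,r)^d$.

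Choose a maximal set of centres $p\in M$ with mutual distances at least $r/3$. As charts, take the restrictions of the maps $\psi_p^{-1}$ to the cubes
$$\sigma+(0,r)^d,\qquad\sigma\in\{-r/3,-2r/3\}^d.$$
Property (a) follows from (3.1).

The centres whose charts contain a given point $x$ lie in $B(x,2r\sqrt d)\subset B(x,r_0)$. The map $\psi_x$ sends them to $r/6$-separated points in a Euclidean ball of radius $2r\sqrt d$. This proves (b).

For (c), given $x$, choose a centre $p$ with $\rho(x,p)<r/3$. Then $z=\psi_p(x)$ lies in all $2^d$ cubes above. The sets $-r/3+\ell_k\mathbb Z$ and $-2r/3+\ell_k\mathbb Z$ are at distance $\ell_k/3$. So each coordinate of $z$ is at distance at least $\ell_k/6$ from one of them. Choosing $\sigma$ accordingly puts $z$ in $\frac34Q$ for some $Q$ of generation $k$. ∎

From now on, a *cube* is a dyadic subcube of some $Q^i$, identified with its image in $M$. Sums over cubes run over all charts, and $\ell(Q)$ is the side of $Q$.

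In a chart, $\nabla$ is the Euclidean gradient and $Du=(u,\nabla u)$. By (a), the Euclidean and Riemannian $L^2$ and $H^1$ norms on a cube are comparable, with constants depending only on $d$. Functions in $H^1_0(Q)$, extended by zero, belong to $V$.

## 4. Approximation by local solutions

Call $v\in H^1(Q)$ a *solution on $Q$* if $J(v,\phi)=0$ for all $\phi\in H^1_0(Q)$, the integral being taken over $Q$.

**Proposition 4.** *If $r$ is small enough, depending only on the constants in Theorem 1, then for every $u\in V$ there are solutions $v_Q$ on the cubes $Q$ such that*
$$\sum_Q\ell(Q)^{-2}\|u-v_Q\|_Q^2\lesssim\|u\|_V^2.$$

*Proof.* In each chart we apply Lemma 2 with $N=d+1$ and
$$\mathcal H(Q)=\{Dv: v\text{ is a solution on }Q\}.$$
These spaces are closed and satisfy (i).

To check (ii), let $\xi$ be a unit vector, and let $q$ be the affine function with $(Dq)_Q=\xi$. Then $|Dq|\lesssim1$ on $Q$. By (1.1) and Lax–Milgram, there is $\phi\in H^1_0(Q)$ such that $q+\phi$ is a solution and $(|D\phi|^2)_Q\lesssim1$. We have $(\nabla\phi)_Q=0$, and Poincaré's inequality in $H_0^1(Q)$ gives $|(\phi)_Q|\lesssim r$. These constants do not depend on $r$. We now fix $r$, once and for all, so small that $|(D\phi)_Q|\le\frac12$. Then $F=2D(q+\phi)$ satisfies (ii) with $K\lesssim1$.

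Decompose $f=Du$ by Lemma 2. On a cube $Q$ of generation $k$, (2.2) says that $F_k=Dv_Q$ for a solution $v_Q$, and that $w=u-v_Q$ has mean zero. Moreover, $Dw=\sum_{j>k}\Delta_j$ weakly on $Q$.

Translate $Q$ to $(0,\ell_k)^d$. Let $(e_\nu)_{\nu\in\mathbb N_0^d}$ be the orthonormal basis of normalised products $\prod_\alpha\cos(\pi\nu_\alpha x_\alpha/\ell_k)$. These are the Neumann eigenfunctions, with eigenvalues $\lambda_\nu=\pi^2|\nu|^2/\ell_k^2$. Put
$$\zeta=\sum_{\nu\ne0}\lambda_\nu^{-1}\langle w,e_\nu\rangle_Q\,e_\nu.$$
Parseval's identity for sine and cosine series shows that $\zeta\in H^2(Q)$ and $\|\nabla^2\zeta\|_Q=\|w\|_Q$. Since $\langle\nabla w,\nabla e_\nu\rangle_Q=\lambda_\nu\langle w,e_\nu\rangle_Q$, we also have $\langle\nabla w,\nabla\zeta\rangle_Q=\|w\|_Q^2$. Now (2.5), with $W=(0,\nabla\zeta)$, gives
$$\|w\|_Q^2=\sum_{j>k}\langle\Delta_j,W\rangle_Q\lesssim\|w\|_Q\sum_{j>k}\ell_j\|\Delta_j\|_Q.$$
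By Cauchy–Schwarz,
$$\ell_k^{-2}\|u-v_Q\|_Q^2\lesssim\sum_{j>k}2^{k-j}\|\Delta_j\|_Q^2.$$
The sum of the right side over all cubes of the $i$th chart is at most $\sum_j\|\Delta_j\|_{Q^i}^2\lesssim\|Du\|_{Q^i}^2$. Sum over $i$ using Lemma 3(b). ∎

## 5. Two square function estimates

Put $[f,g]=\langle a^{-1}f,g\rangle$. This form is bounded on $L^2(M)$, and $\operatorname{Re}[f,f]\gtrsim\|f\|^2$. By definition, $Lu=f$ means that $u\in V$ and $J(u,\phi)=[f,\phi]$ for all $\phi\in V$.

For $t>0$, the form $B_t(y,\phi)=[y,\phi]+t^2J(y,\phi)$ on $V$ satisfies
$$\operatorname{Re}B_t(y,y)\gtrsim\|y\|^2+t^2\|y\|_V^2\ge2t\|y\|\|y\|_V.$$
By Lax–Milgram, $L^{-1}$ and $R_t=(1+t^2L)^{-1}$ exist and are bounded on $L^2(M)$. For $f\in L^2(M)$ and $u,\phi\in V$,
$$B_t(R_tf,\phi)=[f,\phi],\qquad B_t(u-R_tu,\phi)=t^2J(u,\phi).$$
Taking $\phi=R_tf$ in the first identity and $\phi=u-R_tu$ in the second gives
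$$\|R_tf\|\lesssim\frac{\|f\|}{1+t^2},\qquad\|R_tf\|\lesssim\frac1t\sup_{\|\phi\|_V\le1}|[f,\phi]|,\qquad\|u-R_tu\|\lesssim t\|u\|_V.\tag{5.1}$$

**Proposition 5.** *For all $u\in V$,*
$$\int_0^\infty\|u-R_tu\|^2\,\frac{dt}{t^3}\lesssim\|u\|_V^2.$$

*Proof.* Fix $k$ and $t\le\ell_k$, and put $z=u-R_tu$. On a cube $Q$ of generation $k$, take $v_Q$ from Proposition 4 and set
$$w=u-v_Q,\qquad h=R_tu-v_Q=w-z.$$
Choose $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$, $\eta=1$ on $\frac34Q$, and $|\nabla\eta|\lesssim\ell_k^{-1}$. With $\omega=(0,h\operatorname{grad}\eta)$, the product rule gives
$$J(h,\eta^2h)=\big\langle A(S(\eta h)-\omega),\,S(\eta h)+\omega\big\rangle.$$
By (1.1) applied to $\eta h$, and Young's inequality,
$$-\operatorname{Re}J(h,\eta^2h)\lesssim\|\omega\|^2\lesssim\ell_k^{-2}\|w-z\|_Q^2.$$
On the other hand, $v_Q$ is a solution and $t^2LR_tu=z$, so
$$t^2J(h,\eta^2h)=[z,\eta^2h]=[\eta z,\eta w]-[\eta z,\eta z].$$
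Taking real parts and using Young's inequality again, we get
$$\|\eta z\|^2\lesssim\|u-v_Q\|_Q^2+(t/\ell_k)^2\|z\|_Q^2.$$
Sum over all cubes of generation $k$. Lemma 3(b) and (c) give
$$\|z\|^2\lesssim\sum_{\ell(Q)=\ell_k}\|u-v_Q\|_Q^2+(t/\ell_k)^2\|z\|^2.$$
For a small constant $\varepsilon>0$ and all $t\le\varepsilon\ell_k$, the last term is absorbed on the left. Therefore
$$\int_{\varepsilon\ell_{k+1}}^{\varepsilon\ell_k}\|u-R_tu\|^2\,\frac{dt}{t^3}\lesssim\ell_k^{-2}\sum_{\ell(Q)=\ell_k}\|u-v_Q\|_Q^2.$$
Sum over $k$ and apply Proposition 4. For $t\ge\varepsilon r$, use $\|u-R_tu\|\lesssim\|u\|$. ∎

**Proposition 6.** *For all $g\in L^2(M)$,*
$$\int_0^\infty\|(1-R_t)R_tg\|^2\,\frac{dt}t\lesssim\|g\|^2.$$

*Proof.* Write $g=\sum_ig_i$, where $g_i$ equals $g$ on $U_i\setminus\bigcup_{i'<i}U_{i'}$ and vanishes elsewhere. By Fatou's lemma, we may assume that only finitely many $g_i$ are nonzero.

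In the $i$th chart, write $a^{-1}d\mu=\beta\,dx$, where $\mu$ is the Riemannian measure. Then $|\beta|\lesssim1\lesssim\operatorname{Re}\beta$. So Lemma 2 applies with $N=1$, $\mathcal H(Q)=\mathbb C\,\beta|_Q$ and $f=\beta g_i$. It gives $\Delta_j=\beta g_{ij}$, where $g_{ij}$ is constant on each cube of generation $j$ of this chart. Extend $g_{ij}$ by zero, and put
$$g^j=\sum_ig_{ij},\qquad c_j=\Big(\sum_i\|g_{ij}\|^2\Big)^{1/2}.$$
Then $g=\sum_jg^j$ weakly, and $\sum_jc_j^2\lesssim\|g\|^2$.

By (2.5) and bounded overlap, $|[g^j,\phi]|\lesssim\ell_jc_j\|\phi\|_V$ for $j\ge1$ and $\phi\in V$. For $j=0$ this holds by Cauchy–Schwarz, since $\ell_0=r$ is fixed. So (5.1) gives
$$\|R_tg^j\|\lesssim(\ell_j/t)\,c_j.\tag{5.2}$$

Now let $t\le\ell_j$. On each cube $Q$ of generation $j$ of the $i$th chart, set $\chi_i(x)=\min\{1,\operatorname{dist}(x,\partial Q)/t\}$. Then $\phi=\sum_i\chi_ig_{ij}$ belongs to $V$. The functions $1-\chi_i$ and $t|\nabla\chi_i|$ are at most $1$, and they vanish outside a boundary layer of measure at most $2d(t/\ell_j)|Q|$. Since $g_{ij}$ is constant on $Q$ and $\ell_j\le1$, bounded overlap and (5.1) give
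$$\|(1-R_t)g^j\|\lesssim\|g^j-\phi\|+t\|\phi\|_V\lesssim(t/\ell_j)^{1/2}c_j.\tag{5.3}$$

Let $\theta_j(t)=\min\{t/\ell_j,\ell_j/t\}^{1/2}$. Then $\sum_j\theta_j(t)\lesssim1$ and $\int_0^\infty\theta_j(t)\,dt/t=4$. The operators $R_t$ and $1-R_t$ commute and are uniformly bounded. Hence (5.2), (5.3) and weak lower semicontinuity of the norm give
$$\|(1-R_t)R_tg\|^2\lesssim\Big(\sum_j\theta_j(t)c_j\Big)^2\lesssim\sum_j\theta_j(t)c_j^2.$$
Integrate against $dt/t$. ∎

## 6. Proof of Theorem 1

**The square root.** The space $\operatorname{dom}L$ is dense in $V$, and hence in $L^2(M)$. Indeed, by Lax–Milgram every bounded linear functional on $V$ has the form $J(\cdot,v)$. If it vanishes on $\operatorname{dom}L$, then $[f,v]=0$ for all $f\in L^2(M)$, so $v=0$.

By (5.1) and the boundedness of $L^{-1}$, we have $\|(\lambda+L)^{-1}\|\lesssim(1+\lambda)^{-1}$ for $\lambda\ge0$. For any densely defined operator with this bound, the square root is given by the standard formula [11, Chapter 3]
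$$\sqrt L=T^{-1},\qquad\text{where}\quad T=\frac2\pi\int_0^\infty R_t\,dt\quad\text{satisfies}\quad T^2=L^{-1}.\tag{6.1}$$
In particular, $\sqrt L$ is closed and injective, and $\sqrt L\,u=TLu$ for $u\in\operatorname{dom}L$.

Integrating the identity $\frac d{dt}(tR_t^j)=(1-2j)R_t^j+2jR_t^{j+1}$ for $j=1,2$ gives $\int R_t^2\,dt=\frac12\int R_t\,dt$ and $\int R_t^3\,dt=\frac38\int R_t\,dt$. The boundary terms vanish by (5.1). Hence
$$T=\frac{16}\pi\int_0^\infty(1-R_t)R_t^2\,dt.\tag{6.2}$$

The operator $L'=\bar aS^*A^*S$ satisfies the same hypotheses as $L$. Let $R_t'$ and $T'$ be the corresponding operators. Conjugating the equation for $R_t'g$ gives $B_t(\phi,R_t'g)=[\phi,g]$ for $\phi\in V$. Therefore
$$[R_tf,g]=B_t(R_tf,R_t'g)=[f,R_t'g],\qquad[Tf,g]=[f,T'g].$$

**Upper bound.** Let $u\in\operatorname{dom}L$ and $g\in L^2(M)$. Since $R_tLu=t^{-2}(u-R_tu)$, formula (6.2) gives
$$[\sqrt L\,u,g]=\frac{16}\pi\int_0^\infty\Big[\frac{u-R_tu}t,\;(1-R_t')R_t'g\Big]\frac{dt}t.$$
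Apply Cauchy–Schwarz, Proposition 5 for $L$, and Proposition 6 for $L'$. This gives $|[\sqrt L\,u,g]|\lesssim\|u\|_V\|g\|$, and so
$$\|\sqrt L\,u\|\lesssim\|u\|_V.$$
Since $\operatorname{dom}L$ is dense in $V$ and $\sqrt L$ is closed, $V\subset\operatorname{dom}\sqrt L$ and this bound holds on all of $V$. The same is true for $L'$.

**Lower bound.** For $u\in\operatorname{dom}L$,
$$\kappa\|u\|_V^2\le|[Lu,u]|=|[Lu,T'\sqrt{L'}\,u]|=|[\sqrt L\,u,\sqrt{L'}\,u]|\lesssim\|\sqrt L\,u\|\,\|u\|_V.$$
By density and the upper bound, $\|u\|_V\lesssim\|\sqrt L\,u\|$ for all $u\in V$.

**The domain.** By the two bounds, $\sqrt L(V)$ is closed in $L^2(M)$. It contains $\sqrt L(\operatorname{dom}L)=\operatorname{ran}T$, which contains the dense subspace $\operatorname{ran}T^2=\operatorname{dom}L$. Hence $\sqrt L(V)=L^2(M)$. Since $\sqrt L$ is injective, $\operatorname{dom}\sqrt L=V$. ∎

## References

1. S. Armstrong, T. Kuusi and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Grundlehren der mathematischen Wissenschaften 352, Springer, 2019.
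2. P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$, *Ann. of Math.* 156 (2002), 633–654.
3. P. Auscher, A. J. Morris and A. Rosén, Quadratic estimates for degenerate elliptic systems on manifolds with lower Ricci curvature bounds and boundary value problems, arXiv:2209.11529.
4. A. Axelsson, S. Keith and A. McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, *Invent. Math.* 163 (2006), 455–497.
5. L. Bandara and A. McIntosh, The Kato square root problem on vector bundles with generalised bounded geometry, *J. Geom. Anal.* 26 (2016), 428–462; arXiv:1203.0373.
6. S. Bechtel, C. Hutcheson, T. Schmatzler, T. Tasci and M. Wittig, A second order approach to the Kato square root problem on open sets, arXiv:2406.12812.
7. J.-L. Lions, Espaces d'interpolation et domaines de puissances fractionnaires d'opérateurs, *J. Math. Soc. Japan* 14 (1962), 233–241.
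8. R. R. Coifman, P. W. Jones and S. Semmes, Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves, *J. Amer. Math. Soc.* 2 (1989), 553–564.
9. J. R. Dorronsoro, A characterization of potential spaces, *Proc. Amer. Math. Soc.* 95 (1985), 21–31.
10. M. Egert, R. Haller, S. Monniaux and P. Tolksdorf, *Harmonic Analysis Techniques for Elliptic Operators*, lecture notes, 27th International Internet Seminar, 2023/24.
11. M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.
12. L. Haardt, The Kato square root property for fractional elliptic operators in divergence form, arXiv:2611.06391.
13. M. Hyde, Quantitative harmonic approximations and Dorronsoro's Theorem in metric measure spaces, arXiv:2603.17590.
14. A. J. Morris, The Kato square root problem on submanifolds, *J. London Math. Soc.* 86 (2012), 879–910; arXiv:1103.5089.
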